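\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\dini}{\mathrm{Dini}}

\begin{document}

\title[Borderline regularity in Dini domains: a short proof]{A short proof of borderline regularity for fully nonlinear equations in Dini domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adimurthi and Banerjee showed that viscosity solutions of $F(x,D^2u)=f\in L(n,1)$ have a continuous gradient up to the boundary when the domain and the Dirichlet datum are $C^{1,\dini}$. We give a short proof of this theorem, including its modulus of continuity. The proof sums one inequality for the distance from $u$ to the affine functions, which holds in every ball, whether or not the ball meets the boundary. The interior theorem of Daskalopoulos, Kuusi and Mingione is not used, and follows from the same argument.
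\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the continuity up to the boundary of $\nabla u$, where $u$ is a viscosity solution of
\begin{equation}\label{main}
\begin{cases}
F(x,D^2u)=f & \text{in } \Om,\\
u=g & \text{on } \pa\Om,
\end{cases}
\end{equation}
and $f$, $g$ and $\pa\Om$ have only borderline regularity.

The natural class for $f$ is the Lorentz space $L(n,1)$, defined by the condition
\[
\int_0^\infty |\{|f|>s\}|^{1/n}\,ds<\infty .
\]
Stein \cite{St} proved that a function with gradient in $L(n,1)$ is continuous. Consequently $\Delta u\in L(n,1)$ implies $u\in C^1$, whereas $\Delta u\in L^n$ does not. Kuusi and Mingione \cite{KM} carried this over to equations of $p$-Laplace type, and Daskalopoulos, Kuusi and Mingione to fully nonlinear equations.

\begin{theorem}[\cite{DKM}]\label{dkm}
If $F$ is uniformly elliptic, its coefficients have sufficiently small mean oscillation, and $f\in L(n,1)$, then viscosity solutions of $F(x,D^2u)=f$ in $\Om$ belong to $C^1(\Om)$.
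\end{theorem}

Adimurthi and Banerjee \cite[Theorem 3.1]{AB} obtained the boundary version: if moreover $\pa\Om$ and $g$ are $C^{1,\dini}$, then $\nabla u$ is continuous up to $\pa\Om$, with an explicit modulus. Their proof has two halves. The first constructs an affine expansion of $u$ at each boundary point. Its compactness step uses boundary H\"older estimates and an extension lemma. Its iteration needs a decay rate prescribed in advance, which is built from concave majorants and a discrete convolution of the moduli of the data. The second half joins these expansions to a rescaled, quantitative form of Theorem \ref{dkm}, by cases according to the distance to the boundary.

We prove the same result (Theorem \ref{main_thm}) in one pass. For $x\in\Om$, let $rE(x,r)$ be the uniform distance in $\Om\cap B_r(x)$ from $u$ to the affine functions, and let $P(x,r)$ be the slope of a best approximation. We show that, for fixed $\tau,\alpha\in(0,1)$,
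\begin{equation}\label{intro}
E(x,\tau r)\le \tfrac12\tau^\alpha E(x,r)+C\ve(r)\bigl(1+|P(x,r)|+E(x,r)\bigr),
\end{equation}
where $\ve(r)$ measures the data at scale $r$ and is summable along geometric sequences. Inequality \eqref{intro} holds at all scales, whatever the distance from $x$ to $\pa\Om$. Hence there is no separate interior estimate to quote and nothing to join. No decay rate has to be guessed either: a suitable combination of $|P|$ and $E$ grows by a factor of at most $1+C\ve(r)$ per step, so it stays bounded, and then \eqref{intro} can be summed. The only estimates we import are the maximum principle, the interior H\"older estimate, and the $C^{1,\beta}$ estimate for $G(D^2h)=0$ with a flat boundary. All three are classical and also underlie \cite{AB}.

The individual devices have precedents, and our contribution is the way they are combined. Affine approximation by compactness is due to Caffarelli \cite{Ca} and is also the method of \cite{AB}. Balls cut by a hyperplane at an arbitrary distance from the centre appear in \cite{MS,Wi,No}. Trapping the boundary between two hyperplanes, and getting compactness from a barrier, follows Lian and Zhang \cite{LZ}. Summing an excess inequality is the scheme of \cite{DKM}, where the excess is a mean oscillation of $\nabla u$ and requires $W^{1,q}$ estimates. Our excess is of Campanato type \cite{Cm}; see \cite{ST} for a recent use in the interior. Coupled recursions for slope and excess under a Dini condition are familiar in homogenization \cite{AS}.

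Boundary $C^1$ estimates in $C^{1,\dini}$ domains were also proved by Ma and Wang \cite{MW} and, in pointwise form, by Lian, Wang and Zhang \cite{LWZ}. Both papers assume a Dini condition on $r\mapsto\|f\|_{L^n(B_r(x))}$. This can fail for $f\in L(n,1)$, so they do not contain the theorem of \cite{AB}.

Section \ref{prelim} contains the definitions and the quoted estimates, and Section \ref{statement} states the theorem. We prove \eqref{intro} in Section \ref{lemmas} and sum it in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$, $x=(x',x_n)$, $\Om_r(x)=\Om\cap B_r(x)$ and $\Om_r=\Om_r(0)$.

\subsection{Fully nonlinear equations}
Let $\pp^\pm$ be the Pucci operators with constants $0<\Lambda_0\le\Lambda_1$. An \emph{operator} is a function $F(x,X)$, measurable in $x$, such that $F(x,0)=0$ and
\[
\pp^-(X-Y)\le F(x,X)-F(x,Y)\le \pp^+(X-Y)
\]
for all symmetric matrices $X,Y$. We write $\|X\|$ for the spectral norm.

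\begin{definition}
Let $q>n/2$ and $f\in L^q_{\rm loc}$. A continuous function $u$ is a \emph{$W^{2,q}$-viscosity subsolution} of $F(x,D^2u)=f$ if $u-\phi$ has no local maximum in a ball $B$ whenever $\phi\in W^{2,q}(B)$ and $F(x,D^2\phi)\le f-\eta$ a.e.\ in $B$ for some $\eta>0$. Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

Let $n_0=n_0(n,\Lambda_0,\Lambda_1)\in(0,n/2]$ be Escauriaza's constant \cite{Es}, and fix
\[
p=n-n_0/2 .
\]
If $q>n-n_0$ and $f\in L^p_{\rm loc}\cap L^q_{\rm loc}$, then every $W^{2,q}$-viscosity solution is a $W^{2,p}$-viscosity solution. This is immediate for $q\le p$, and for $q>p$ it is the independence of the exponent proved in \cite{CKSS}. From now on, \emph{solution} means $W^{2,p}$-viscosity solution.

\begin{proposition}[\cite{Es,CCKS,Sw}]\label{basic}
Let $V\subset B_1$ be open and let $v\in C(\overline V)$ solve $F(x,D^2v)=f\in L^p(V)$.
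\begin{enumerate}
\item[(i)] If $\phi$ is $C^2$ near $\overline V$, then
\[
\max_{\overline V}(v-\phi)\le\max_{\pa V}(v-\phi)+C\bigl\|(F(\cdot,D^2\phi)-f)^+\bigr\|_{L^p(V)}.
\]
\item[(ii)] If $V'\Subset V$, then $\|v\|_{C^{\beta_0}(V')}\le C'\bigl(\|v\|_{L^\infty(V)}+\|f\|_{L^p(V)}\bigr)$.
\end{enumerate}
Here $C$ and $\beta_0>0$ depend only on $n,\Lambda_0,\Lambda_1$, and $C'$ depends also on $\operatorname{dist}(V',\pa V)$.
\end{proposition}

Part (i) is the $L^p$ form of the Aleksandrov--Bakelman--Pucci estimate, applied to $w=v-\phi$, which satisfies $\pp^+(D^2w)\ge f-F(x,D^2\phi)$. Part (ii) is the $L^p$ form of the Krylov--Safonov estimate.

The next statement is the classical estimate for the model problem. It combines Krylov's boundary estimate with \cite[Corollary 5.7]{CC}. See \cite[Proposition 2.2]{MS} and \cite[Remark 3.3]{Wi}, or \cite[Proposition 2.11]{No} for this formulation.

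\begin{proposition}\label{flat}
There are $\beta\in(0,1)$ and $C$, depending only on $n,\Lambda_0,\Lambda_1$, with the following property. Let $H=\{x_n+d>0\}$ with $d\ge0$, and let $G$ be an operator independent of $x$. Suppose that $h\in C(\overline H\cap B_1)$ vanishes on $\pa H\cap B_1$ (which may be empty) and that $G(D^2h)=0$ in $H\cap B_1$, in the viscosity sense with $C^2$ test functions. Then
\[
\|h\|_{C^{1,\beta}(\overline{H\cap B_{1/2}})}\le C\|h\|_{L^\infty(H\cap B_1)}.
\]
\end{proposition}

We fix any $\alpha\in(0,\beta)$ and call a constant \emph{universal} if it depends only on $n,\Lambda_0,\Lambda_1$ and $\alpha$. With the choice $\alpha=\beta/2$, universal constants depend on $n,\Lambda_0,\Lambda_1$ alone.

\subsection{Geometric structure}

\begin{definition}\label{dini}
We say that $\Om$ and $g$ are $C^{1,\dini}$ in $B_1$ if
\[
\Om_1=\{x\in B_1: x_n>\Gamma(x')\},
\]
where $\Gamma\in C^1(\{|x'|\le1\})$, $g\in C^1(\overline{B_1})$, and $\int_0^1\om(t)\,\frac{dt}t<\infty$ for
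\[
\om(t)=\sup_{|x-y|\le t}\max\bigl\{|\nabla\Gamma(x')-\nabla\Gamma(y')|,\ |\nabla g(x)-\nabla g(y)|\bigr\}.
\]
\end{definition}

A datum given only on the graph is a function of $x'$, and we extend it to be constant in $x_n$. We do not need to normalize $\Gamma(0)$ or $\nabla\Gamma(0)$.

\begin{definition}\label{bmo}
Set $\Theta_F(x,y)=\sup_{X\ne0}|F(x,X)-F(y,X)|/\|X\|$. The operator $F$ has \emph{$\Theta$-BMO coefficients} if
\[
\Bigl(\fint_{\Om_r(x)}\Theta_F(x,y)^n\,dy\Bigr)^{1/n}\le\Theta\qquad\text{for all } x\in\Om,\ r>0 .
\]
\end{definition}

This condition by itself forces $F(\cdot,0)$ to be a constant, which can be moved into $f$. So the convention $F(x,0)=0$ loses nothing.

\subsection{Modulus of continuity}
For $f\in L(n,1)(\Om_1)$ let $m(s)=|\{x\in\Om_1:|f(x)|>s\}|^{1/n}$, so that $m\in L^1(0,\infty)$. For $0<r\le1$ define
\begin{equation}\label{JK}
J(r)=\int_0^r\frac{\om(t)}t\,dt+\int_0^\infty\min\{r,m(s)\}\,ds,
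\qquad
K(r)=r^\alpha+\sup_{r\le t\le1}\Bigl(\frac rt\Bigr)^\alpha J(t).
\end{equation}
Thus $K$ is the smallest function such that
\begin{equation}\label{Kprop}
K(r)\ge r^\alpha+J(r)\qquad\text{and}\qquad K(r)/r^\alpha\ \text{is nonincreasing}.
\end{equation}
As $r\to0$ we have $J(r)\to0$ by dominated convergence, and so $K(r)\le r^\alpha+J(\sqrt r)+r^{\alpha/2}J(1)\to0$.

\section{Main Theorem}\label{statement}

\begin{theorem}\label{main_thm}
There is a universal $\Theta\in(0,1)$ with the following property. Suppose that $F$ has $\Theta$-BMO coefficients, that $f\in L(n,1)(\Om_1)$, and that $\Om$ and $g$ are $C^{1,\dini}$ in $B_1$. Let $u\in C(\overline\Om\cap B_1)$ be a bounded $W^{2,q}$-viscosity solution of $F(x,D^2u)=f$ in $\Om_1$, for some $q>n-n_0$, with $u=g$ on $\pa\Om\cap B_1$. Then $u$ is differentiable in $\Om_{1/4}$, and
\begin{equation}\label{estimate}
|\nabla u(y)|\le C,\qquad |\nabla u(y)-\nabla u(z)|\le C\,K(|y-z|)\qquad\text{for all distinct } y,z\in\Om_{1/4}.
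\end{equation}
In particular, $\nabla u$ extends continuously to $\overline{\Om_{1/4}}$. The constant $C$ depends only on universal constants and on an upper bound $M$ for $\|u\|_\infty+\|\nabla\Gamma\|_\infty+\|\nabla g\|_\infty+J(1)$.
\end{theorem}

\begin{remark}
The hypotheses are preserved by translations and dilations. Applying the theorem in a small ball around each point gives $u\in C^1(\overline\Om\cap B_1)$.
\end{remark}

\begin{remark}
Estimate \eqref{estimate} implies the one in \cite[Theorem 3.1]{AB}. The modulus used there is a sum $K_1+K_2+K_3$ whose quotient by $r^\alpha$ is nonincreasing. By construction $K_1(r)\ge c\int_0^r\om(t)\frac{dt}t$ with $c=c(M)>0$, $K_2(r)=r^\alpha$, and
\[
K_3(r)\ge\int_0^r\bigl[(|f|^q)^{**}(s)\,s^{q/n}\bigr]^{1/q}\frac{ds}s
\ge n\int_0^{r^{1/n}}f^*(t^n)\,dt
\ge\int_0^rf^*(t^n)\,dt=\int_0^\infty\min\{r,m(s)\}\,ds .
\]
Here $f^*$ is the decreasing rearrangement of $f$, and $(|f|^q)^{**}\ge(f^*)^q$ is the running average of $(f^*)^q$, which is denoted by $f^{**}$ in \cite{AB}. The minimality of $K$ therefore gives $K\le C(K_1+K_2+K_3)$. The constants in \cite{AB} refer to normalized $u$ and data. Some dependence on $M$ is unavoidable, as multiples of a harmonic function show.
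\end{remark}

\section{Some useful Lemmas}\label{lemmas}

\subsection{Compactness Lemma}
In the next lemma the boundary lies near the hyperplane $\{x_n=-d\}$, and the constants do not depend on $d$. Large $d$ is the interior case.

\begin{lemma}\label{compact}
There are universal $\tau,\delta\in(0,1/8]$ with the following property. Let $U\subset B_1$ be open, and let $v\in C(\overline U)$ solve $F(x,D^2v)=f$ in $U$, with $|v|\le1$. Assume that
\begin{enumerate}
\item[(a)] $B_1\cap\{x_n+d>\delta\}\subset U\subset\{x_n+d>-\delta\}$ for some $d\ge0$;
\item[(b)] $|v-a|\le\delta$ on $\pa U\cap B_1$ for some affine function $a$ independent of $x_n$;
\item[(c)] $\|f\|_{L^p(U)}\le\delta$, and there is an operator $G$ independent of $x$ such that $\|F(\cdot,X)-G(X)\|_{L^p(U)}\le\delta\|X\|$ for all $X$.
\end{enumerate}
Then there is an affine function $\ell$ such that $|v-\ell|\le\frac12\tau^{1+\alpha}$ in $U\cap B_\tau$.
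\end{lemma}

\begin{proof}
We may assume $d\le2$, since otherwise $U=B_1$ and (a) also holds with $d=2$.

\smallskip
\emph{Step 1: a barrier.} We claim that, after subtracting an affine function from $v$,
\begin{equation}\label{barrier}
|v|\le5\quad\text{and}\quad|v(x)|\le C_0(x_n+d+2\delta)\qquad\text{in } U\cap B_{1/4},
\end{equation}
with $C_0$ universal. If $d>1/2$, this holds for $v$ itself with $C_0=4$. So let $d\le1/2$.

For $|x'|\le1/2$, the segment from $(x',-d-\delta)\notin U$ to $(x',1/2)\in U$ lies in $B_1$ and meets $\pa U$. By (b), $|a|\le2$ for $|x'|\le1/2$, and hence $|a|\le4$ in $B_1$. Replacing $v$ by $v-a$, we have $|v|\le5$ in $\overline U$ and $|v|\le\delta$ on $\pa U\cap B_1$.

Fix $x\in U\cap B_{1/4}$ and put $z=(x',-d-\delta)$, so that $|z|<3/4$. Let
\[
\phi(y)=\gamma\bigl(1-|y-z+e_n|^{-\kappa}\bigr),\qquad
\kappa=\frac{n\Lambda_1}{\Lambda_0},\qquad \gamma=\frac5{1-(17/16)^{-\kappa/2}} .
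\]
For $y\in\overline U$ we have $y_n\ge z_n$, so $|y-z+e_n|^2\ge1+|y-z|^2$. Hence $\phi\ge0$ on $\overline U$ and $\phi\ge5$ on $\overline U\cap\pa B_1$, which gives $|v|\le\phi+\delta$ on $\pa U$. Moreover,
\[
F(y,D^2\phi)\le\pp^+(D^2\phi)=\gamma\kappa\,|y-z+e_n|^{-\kappa-2}\bigl((n-1)\Lambda_1-(\kappa+1)\Lambda_0\bigr)\le0 .
\]
Apply Proposition \ref{basic}(i) to $v$, and to $-v$ with the operator $-F(y,-X)$. We obtain
\[
|v(x)|\le\phi(x)+C\delta\le\gamma\kappa(x_n+d+\delta)+C\delta ,
\]
which proves \eqref{barrier}.

\smallskip
\emph{Step 2: passing to the limit.} Let $\tau\le1/8$ be a universal number, specified in Step 3, and suppose that no $\delta$ works. Then there are counterexamples $U_k,v_k,F_k,G_k,f_k,d_k$ with $\delta_k\to0$, which we normalize as in Step 1. Along a subsequence, $d_k\to d$, and the equi-Lipschitz functions $G_k$ converge locally uniformly to an operator $G$.

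Let $H=\{x_n+d>0\}$. By (a), each compact subset of $H\cap B_{1/4}$ lies in $U_k$ for large $k$. By Proposition \ref{basic}(ii), a further subsequence of $v_k$ converges locally uniformly in $H\cap B_{1/4}$ to a function $h$. By \eqref{barrier}, $|h|\le\min\{5,C_0(x_n+d)\}$, so $h$ extends continuously by zero to $\pa H\cap B_{1/4}$.

Let $\phi$ be a quadratic polynomial with $G(D^2\phi)\le0$. By (c), $\|(F_k(\cdot,D^2\phi)-f_k)^+\|_{L^p(U_k)}\to0$. Proposition \ref{basic}(i) then gives $\max_{\overline V}(h-\phi)=\max_{\pa V}(h-\phi)$ for every ball $V\Subset H\cap B_{1/4}$. So $h-\phi$ has no strict local maximum, which shows that $G(D^2h)\ge0$ in the viscosity sense. The opposite inequality follows in the same way.

\smallskip
\emph{Step 3: the contradiction.} By Proposition \ref{flat}, rescaled to $B_{1/4}$, the first order Taylor polynomial $\ell$ of $h$ at $0$ satisfies
\[
|h(x)-\ell(x)|\le C_1|x|^{1+\beta}\qquad\text{in }\overline H\cap\overline{B_{1/8}},
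\]
where $C_1$ depends only on $n,\Lambda_0,\Lambda_1$. We take $\tau$ such that $C_1\tau^\beta<\frac12\tau^\alpha$.

Since $v_k$ is a counterexample, there is $x^k\in U_k\cap B_\tau$ with $|v_k(x^k)-\ell(x^k)|>\frac12\tau^{1+\alpha}$. Along a subsequence, $x^k\to\bar x\in\overline H\cap\overline{B_\tau}$. Then $v_k(x^k)\to h(\bar x)$. This follows from local uniform convergence if $\bar x\in H$, and from \eqref{barrier} if $\bar x\in\pa H$. Hence $\frac12\tau^{1+\alpha}\le C_1\tau^{1+\beta}$, contrary to the choice of $\tau$.
\end{proof}

\subsection{Approximation by affine functions}
We now fix the universal constant
\[
\Theta=\frac{\delta}{1+|B_1|}
\]
and let $u$ be as in Theorem \ref{main_thm}. From here on, $C$ may also depend on $M$. For $x\in\Om_{1/4}$ and $0<r\le1/2$ set
\[
E(x,r)=\frac1r\min_{\ell\ \text{affine}}\|u-\ell\|_{L^\infty(\Om_r(x))},\qquad
\ve(r)=\om(r)+r^{1-n/p}\sup_{y\in\Om_{1/4}}\|f\|_{L^p(\Om_r(y))},
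\]
and let $P(x,r)$ be the gradient of a minimizing $\ell$.

\begin{lemma}\label{decay}
For all $x\in\Om_{1/4}$ and $0<r\le1/2$,
\[
E(x,\tau r)\le\tfrac12\tau^\alpha E(x,r)+C\ve(r)\bigl(1+|P(x,r)|+E(x,r)\bigr).
\]
\end{lemma}

\begin{proof}
Write $E=E(x,r)$ and let $\ell$ be the chosen minimizer. The trivial bound $E(x,\tau r)\le E/\tau$ proves the lemma if $E=0$ or $\om(r)>\delta$. Otherwise, put
\[
b=\nabla g(x)-P(x,r),\qquad A=E+\delta^{-1}\ve(r)(1+|b|),\qquad v(y)=\frac{(u-\ell)(x+ry)}{rA}.
\]
In $U=\{y\in B_1:x+ry\in\Om\}$ we have $|v|\le1$ and $\tilde F(y,D^2v)=\tilde f$, where
\[
\tilde F(y,X)=\frac rAF\Bigl(x+ry,\frac ArX\Bigr),\qquad\tilde f(y)=\frac rAf(x+ry).
\]
Let $\rho(\xi)=\xi_n-\Gamma(\xi')$, so that $\Om_1=B_1\cap\{\rho>0\}$ and $|\nabla\rho|\ge1$. Set
\[
\nu=\frac{\nabla\rho(x)}{|\nabla\rho(x)|},\qquad d=\frac{\rho(x)}{r|\nabla\rho(x)|}>0 .
\]
Rotations preserve the ellipticity constants, so we may check the hypotheses of Lemma \ref{compact} with $\nu$ in place of $e_n$.

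\smallskip
(a) By the mean value theorem,
\begin{equation}\label{taylor}
\Bigl|\frac{\rho(x+ry)}{r|\nabla\rho(x)|}-(\nu\cdot y+d)\Bigr|\le\om(r)\le\delta\qquad\text{for } y\in B_1 .
\end{equation}
This gives both inclusions.

\smallskip
(b) The affine function
\[
a(y)=\frac1A\Bigl(\frac{g(x)-\ell(x)}r+b\cdot y-(b\cdot\nu)(\nu\cdot y+d)\Bigr)
\]
is constant in the direction $\nu$. Let $y\in\pa U\cap B_1$. Then $\rho(x+ry)=0$, so $|\nu\cdot y+d|\le\om(r)$ by \eqref{taylor}. Also, $u(x+ry)=g(x+ry)$ differs from $g(x)+r\nabla g(x)\cdot y$ by at most $r\om(r)$. Hence $|v(y)-a(y)|\le\om(r)(1+|b|)/A\le\delta$.

\smallskip
(c) We have $\|\tilde f\|_{L^p(U)}\le\ve(r)/A\le\delta$. With $G=\tilde F(0,\cdot)$ we have $|\tilde F(y,X)-G(X)|\le\Theta_F(x,x+ry)\|X\|$. By H\"older's inequality and Definition \ref{bmo}, the $L^p(U)$ norm of this function is at most $|U|^{1/p}\Theta\|X\|\le\delta\|X\|$.

\smallskip
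Applying Lemma \ref{compact} and scaling back gives $E(x,\tau r)\le\frac12\tau^\alpha A$. Since $|b|\le M+|P(x,r)|$, the lemma follows.
\end{proof}

Let $r_k=\tau^k/2$ for $k\ge0$. The Dini and Lorentz conditions enter through the following bound.

\begin{lemma}\label{sum}
For all $k\ge0$ we have $\sum_{j\ge k}\ve(r_j)\le CJ(2r_k)$.
\end{lemma}

\begin{proof}
We have $\om(r_j)\log2\le\int_{r_j}^{2r_j}\om(t)\frac{dt}t$, and the intervals $(r_j,2r_j)$ are disjoint. This takes care of $\om$. Minkowski's inequality, applied to $|f|=\int_0^\infty\mathbf 1_{\{|f|>s\}}\,ds$, gives
\[
\|f\|_{L^p(\Om_r(y))}\le C\int_0^\infty\min\{r,m(s)\}^{n/p}\,ds .
\]
So it suffices to show, for each number $m\ge0$, that
\[
\sum_{j\ge k}r_j^{1-n/p}\min\{r_j,m\}^{n/p}\le C\min\{r_k,m\}.
\]
The terms with $r_j\le m$ equal $r_j$ and add up to at most $2\min\{r_k,m\}$. Terms with $r_j>m$ occur only if $m<r_k$. They equal $m(m/r_j)^{n/p-1}$ and add up to at most $Cm$, because $p<n$.
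\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\emph{Step 1: comparing slopes.} Let $x\in\Om_{1/4}$ and $r\le1/2$. Since $\xi_n-\Gamma(\xi')$ is $(1+M)$-Lipschitz in $\xi$, the set $\Om_r(x)$ contains the ball $B_{cr}(x+\frac r2e_n)$, where $c=1/(2+2M)$. Hence
\begin{equation}\label{affine}
cr|\nabla\ell|\le\|\ell\|_{L^\infty(\Om_r(x))}\qquad\text{for every affine }\ell .
\end{equation}
Suppose that $y,z\in\Om_{1/4}$ and $|y-z|\le r/2$. Then $\Om_{\tau r}(z)\subset\Om_r(y)$, so the best affine approximations of $u$ on these two sets differ by at most $2rE(y,r)$ on the smaller one. With $N=2/(c\tau)$, \eqref{affine} gives
\begin{equation}\label{slopes}
|P(z,\tau r)-P(y,r)|\le NE(y,r).
\end{equation}

\smallskip
\emph{Step 2: the slopes are bounded.} Fix $x\in\Om_{1/4}$ and write
\[
E_k=E(x,r_k),\qquad P_k=P(x,r_k),\qquad S_k=1+|P_k|+2NE_k .
\]
From $|u|\le M$ and \eqref{affine} we get $E_0\le2M$ and $|P_0|\le4M/c$. By \eqref{slopes} and Lemma \ref{decay},
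\[
S_{k+1}\le1+\bigl(|P_k|+NE_k\bigr)+\bigl(NE_k+C\ve(r_k)S_k\bigr)=\bigl(1+C\ve(r_k)\bigr)S_k .
\]
By Lemma \ref{sum}, $S_k\le S_0e^{CJ(1)}\le C$ for all $k$.

\smallskip
\emph{Step 3: the slopes converge.} Lemma \ref{decay} now reads $E_{j+1}\le\frac12\tau^\alpha E_j+C\ve(r_j)$. Let $T_k=\sum_{j\ge k}E_j$. Summing over finitely many $j$ and absorbing gives $T_0\le2E_0+CJ(1)\le C$. Summing over $j\ge k$ gives
\[
T_{k+1}\le\tfrac12\tau^\alpha T_k+CJ(2r_k).
\]
By \eqref{Kprop}, $\tau^\alpha K(r_k)\le K(r_{k+1})$ and $J(2r_k)\le K(2r_k)\le CK(r_{k+1})$. Therefore
\[
\frac{T_{k+1}}{K(r_{k+1})}\le\frac12\,\frac{T_k}{K(r_k)}+C .
\]
Since $K(r_0)\ge1/2$, it follows that $T_k\le CK(r_k)$ for all $k$.

By \eqref{slopes}, $P_k$ converges to a vector $P_\infty$, and $|P_\infty-P_k|\le NT_k$. For $y\in\Om$ with $r_{k+1}\le|y-x|<r_k$ we have
\[
|u(y)-u(x)-P_k\cdot(y-x)|\le2r_kE_k\le2\tau^{-1}E_k|y-x| .
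\]
As $E_k\to0$, the function $u$ is differentiable at $x$ and $\nabla u(x)=P_\infty$. We have shown that, for all $x\in\Om_{1/4}$ and $k\ge0$,
\begin{equation}\label{final}
|\nabla u(x)|\le C,\qquad E(x,r_k)+|\nabla u(x)-P(x,r_k)|\le CK(r_k).
\end{equation}

\smallskip
\emph{Step 4: the modulus.} Let $y,z\in\Om_{1/4}$ and $s=|y-z|>0$. If $s\ge r_1$, then $K(s)\ge r_1^\alpha$, and \eqref{estimate} follows from the bound on $\nabla u$. Otherwise, choose $k\ge0$ with $r_{k+2}\le s<r_{k+1}$. By \eqref{slopes}, \eqref{final} and \eqref{Kprop},
\begin{align*}
|\nabla u(y)-\nabla u(z)|
&\le|\nabla u(y)-P(y,r_k)|+NE(y,r_k)+|P(z,r_{k+1})-\nabla u(z)|\\
&\le CK(r_k)+CK(r_{k+1})\le C\tau^{-2\alpha}K(s).
\end{align*}
Theorem \ref{main_thm} is proved. \qed

\begin{remark}
The choice $\Gamma\equiv-2$, $g\equiv0$ gives the interior result. In \cite{DKM} the oscillation of $F$ is measured in $L^1$, against the average of $F$ over a ball. To cover that hypothesis, take $G$ to be the average of $\tilde F$ in part (c) of the proof of Lemma \ref{decay}. Since $|\tilde F(y,X)-G(X)|\le C\|X\|$, smallness in $L^1$ implies smallness in $L^p$. Thus the argument also proves Theorem \ref{dkm}.
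\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} K. Adimurthi and A. Banerjee, \emph{Borderline regularity for fully nonlinear equations in Dini domains}, arXiv:1806.07652 (2018).

\bibitem{AS} S. N. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. \textbf{69} (2016), 1882--1923.

\bibitem{Ca} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. \textbf{43}, 1995.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. \textbf{49} (1996), 365--397.

\bibitem{Cm} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

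\bibitem{CKSS} M. G. Crandall, M. Kocan, P. Soravia and A. \'Swi\k{e}ch, \emph{On the equivalence of various weak notions of solutions of elliptic PDEs with measurable ingredients}, in: Progress in elliptic and parabolic partial differential equations, Pitman Res. Notes Math. Ser. \textbf{350}, Longman, 1996, 136--162.

\bibitem{DKM} P. Daskalopoulos, T. Kuusi and G. Mingione, \emph{Borderline estimates for fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 574--590.

\bibitem{Es} L. Escauriaza, \emph{$W^{2,n}$ a priori estimates for solutions to fully nonlinear equations}, Indiana Univ. Math. J. \textbf{42} (1993), 413--423.

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Linear potentials in nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 215--246.

\bibitem{LWZ} Y. Lian, L. Wang and K. Zhang, \emph{Pointwise regularity for fully nonlinear elliptic equations in general forms}, arXiv:2012.00324.

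\bibitem{LZ} Y. Lian and K. Zhang, \emph{Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations}, J. Differential Equations \textbf{269} (2020), 1172--1191.

\bibitem{MW} F. Ma and L. Wang, \emph{Boundary first order derivative estimates for fully nonlinear elliptic equations}, J. Differential Equations \textbf{252} (2012), 988--1002.

\bibitem{MS} E. Milakis and L. Silvestre, \emph{Regularity for fully nonlinear elliptic equations with Neumann boundary data}, Comm. Partial Differential Equations \textbf{31} (2006), 1227--1252.

\bibitem{No} G. Nornberg, \emph{$C^{1,\alpha}$ regularity for fully nonlinear elliptic equations with superlinear growth in the gradient}, J. Math. Pures Appl. \textbf{128} (2019), 297--329; arXiv:1802.01643.

\bibitem{ST} A. Sobral and E. V. Teixeira, \emph{Endpoint differentiability moduli for fully nonlinear elliptic equations}, arXiv:2609.16326.

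\bibitem{St} E. M. Stein, \emph{Editor's note: the differentiability of functions in $\mathbb R^n$}, Ann. of Math. (2) \textbf{113} (1981), 383--385.

\bibitem{Sw} A. \'Swi\k{e}ch, \emph{$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations}, Adv. Differential Equations \textbf{2} (1997), 1005--1027.

\bibitem{Wi} N. Winter, \emph{$W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations}, Z. Anal. Anwend. \textbf{28} (2009), 129--164.

\end{thebibliography}

\end{document}
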